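\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}

\title{Random heights and smaller triangulations\\ of real algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many simplices are needed to model a real algebraic surface of degree $n$
in $\R^3$ up to ambient isotopy? Kerber and Sagraloff [Graphs Combin. 27:
419--430, 2011] placed the answer between $\Omega(n^3)$ and $O(n^5)$ and left
its order of magnitude open.

We lower the upper bound to $O(n^4\log n)$. The surface may have arbitrary
singularities, and the bound does not depend on the coefficients of its
equation. The proof partitions the surface into patches that project
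injectively to a plane, and then stacks them by means of random search trees
so that most of the surface becomes horizontal. A gap of order $n\log n$
between the upper and the lower bound remains.
\end{abstract}

\section{Introduction}

\heading{Isotopic triangulations.}
An \emph{isotopic triangulation} of a compact set $S\subset\R^d$ is a
geometric simplicial complex in $\R^d$, with straight simplices, onto which
$S$ can be moved by an isotopy of $\R^d$. Its vertices need not lie on $S$.
Such a complex records the singularities of $S$ and the way its parts are
nested, knotted and linked. It is the usual output of algorithms that compute
the topology of an algebraic curve or surface.

Kerber and Sagraloff \cite{KS} asked how large an isotopic triangulation of a
hypersurface of degree $n$ has to be in the worst case. For plane curves they
showed that the answer is $\Theta(n^2)$. For surfaces in $\R^3$ they obtained
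the bounds $\Omega(n^3)$ and $O(n^5)$. We remove a factor of nearly $n$ from
the upper bound.

\begin{theorem}\label{t:main}
Let $S\subset\R^3$ be a compact set with empty interior, defined by a Boolean
combination of sign conditions on polynomials whose degrees add up to at most
$n$, where $n\ge2$. Then $S$ has an isotopic triangulation with
$O(n^4\log n)$ simplices.
\end{theorem}

The theorem covers every compact real algebraic surface of degree $n$, as well
as the part of an unbounded one inside a box or a ball. All implicit constants
in this paper are absolute.

The theorem falls short of a complete answer to the question of Kerber and
Sagraloff, since the lower bound stays at $\Omega(n^3)$. Section~\ref{s:rem}
explains why our method stops at the exponent~$4$.

\heading{Related work.}
Algorithms that triangulate singular surfaces were given by Alberti, Mourrain,
and T\'ecourt \cite{AMT} and by Berberich, Kerber, and Sagraloff \cite{BKS}.
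The bound $O(n^5)$ of \cite{KS}, the best earlier one known to us, arises as
follows. Over the complement of a plane curve of degree less than $n^2$, the
surface consists of at most $n$ disjoint sheets. One triangulates the plane
along this curve with $O(n^4)$ curved triangles, straightens them by F\'ary's
theorem \cite{Fary}, and lifts every triangle to every sheet. We keep this
framework and make the lifting cheaper.

Two further ingredients are borrowed from randomized algorithms. These are the
search trees of Seidel and Aragon \cite{SA}, whose search paths are a familiar
way of labeling a changing ordered list, and the trapezoidal decomposition of
a random sample of arcs, as used by Clarkson and Shor \cite{CS} and by
Mulmuley~\cite{Mul}.

\heading{The method.}
We may move the sheets vertically as long as their order is preserved. Where a
sheet is horizontal, it forms a polygon that costs only as many triangles as
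it has boundary vertices. So we want heights that seldom change.

Putting the $i$th sheet at height $i$ does not work, because one fold
displaces all the sheets above it. We instead give each sheet a random
priority and read its height off its position in the resulting search tree.
A fold then displaces $O(\log n)$ sheets in expectation (Section~\ref{s:key}).

This requires the sheets above a point to have independent priorities, whereas
one connected sheet may wind over itself many times. We therefore partition
the surface first, and the cuts must add only $O(n^4)$ to the cost. The
partition has two levels. A sparse random system of walls cuts all the sheets,
and between the walls we make $O(n^3)$ short cuts, each in a single sheet
(Sections~\ref{s:strips} and~\ref{s:proof}).

\section{Preliminaries}\label{s:prelim}

We use standard properties of semialgebraic sets, such as Sard's theorem,
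Hardt's triviality theorem, and the piecewise continuity and monotonicity of
functions of one variable; see \cite{BPR}. We also need the following bound.

\begin{theorem}[Milnor \cite{Mil}]\label{t:milnor}
The Betti numbers of a real algebraic set in $\R^3$ defined by polynomials of
degree at most $k$ add up to at most $k(2k-1)^2$.
\end{theorem}

\heading{The contour.}
Fix a nonempty set $S$ as in Theorem~\ref{t:main}. Let $f$ be the product of
the distinct irreducible factors of its defining polynomials. We may assume
$\deg f=n\ge2$. We write $Z(\cdot)$ for real zero sets, subscripts for partial
derivatives, and $\pi(x,y,z)=(x,y)$. The words \emph{vertical} and
\emph{above} refer to the $z$-direction, and \emph{north} and \emph{south}
refer to the $y$-direction.

After a rotation, $f$ contains the monomial $z^n$. The resultant $R(x,y)$ of
$f$ and $f_z$ with respect to $z$ is nonzero and has degree less than $n^2$.
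After a further rotation about the $z$-axis, $R$ contains the monomial
$y^{\deg R}$. We put
\[
C:=Z(f,f_z),\qquad \Sigma:=S\setminus C,
\]
and we call $C$ the \emph{contour}. It meets every plane $x=c$ in at most
$n^3$ points, and its intersection with a slab $|x|\le M$ is compact.

Since $S$ has empty interior, $S\subseteq Z(f)$. At a point of
$Z(f)\setminus C$ exactly one factor of $f$ vanishes, so the signs of the
defining polynomials are locally constant on $Z(f)\setminus C$. Thus $\Sigma$
is a union of components of this smooth surface, and
$\pi\colon\Sigma\to\R^2$ is a local homeomorphism. As $S$ is compact, $\pi$ is
a finite covering, possibly with empty fibers, over the complement of
$\pi(S\cap C)$.

Write $R=\mathrm{const}\cdot\prod_i R_i^{m_i}$ with distinct irreducible real
factors $R_i$, and let $\bar R:=\prod_iR_i$. For $q\in\R^2$, let $\ord_q$
denote the order of vanishing at $q$. Let $\mu(q)$ be the sum of the
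multiplicities of the real multiple roots of $f(q,\cdot)$.

\begin{lemma}\label{l:disc}
We have $\mu(q)\le2\ord_qR$ for all $q$. Moreover, there is a finite set
$V\subseteq Z(R)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Every component $e$ of $Z(R)\setminus V$ is the graph of a
continuous function of $x$ on an open interval, and $\bar R_y\ne0$ on $e$.
Above $e$, the real roots of $f$ are continuous functions with disjoint graphs
and constant multiplicities. Each of these graphs lies in $S$ or avoids $S$.
\item[\rm(ii)] $\sum_{v\in V}\ord_vR\cdot\ord_v\bar R\le4n^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k(q)$ be the degree of the greatest common divisor of $f(q,\cdot)$ and
$f_z(q,\cdot)$. Then $\mu(q)\le2k(q)$. The Sylvester matrix has corank $k(q)$
at $q$, so its determinant satisfies $\ord_qR\ge k(q)$.

Let $s_0,\ldots,s_{n-1}$ be the principal subresultant coefficients of $f$ and
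$f_z$. Their degrees are at most $n^2$, the last one is a nonzero constant,
and $k(q)$ is the least $j$ with $s_j(q)\ne0$ \cite[Chapter~4]{BPR}. Let $t_i$
be the first of them that is not divisible by $R_i$, and put
\[
V:=\bigcup_i Z(R_i,\bar R_yt_i).
\]
The polynomials $R_i$ and $\bar R_yt_i$ are coprime, so $V$ is finite.

A component $e$ is a graph by the implicit function theorem. It lies in a
single $Z(R_i)$, and so $k$ is constant on it. Hence the number of distinct
complex roots of $f$ is constant along $e$. These roots therefore move
continuously without colliding, real roots stay real, and each root has
constant multiplicity in every factor of $f$. This gives~(i).

Suppose that $v\in V$ and $R_i(v)=0$. Then
$\ord_v(\bar R_yt_i)\ge\frac12\ord_v\bar R$. For $\ord_v\bar R\ge2$ this
follows from $\ord_v\bar R_y\ge\ord_v\bar R-1$. For $\ord_v\bar R=1$ it
follows from the definition of $V$, since no other factor vanishes at $v$. By
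B\'ezout's theorem,
\[
\sum_{v\in V}\ord_vR_i\cdot\ord_v\bar R\le 4n^2\deg R_i .
\]
Multiplying by $m_i$ and summing over $i$ gives (ii).
\end{proof}

\heading{Moving points vertically.}
By Alexander's trick, a compactly supported homeomorphism of $\R^3$ is
isotopic to the identity. It thus suffices to map $S$ onto a small complex by
such a homeomorphism. For the vertical part of this map we use an extension
theorem.

\begin{theorem}[Nachbin {\cite[Chapter~I]{Nac}}]\label{t:nachbin}
Let $P$ be a compact Hausdorff space with a partial order whose graph is
closed. Every continuous order-preserving real function on a closed subset of
$P$ extends to such a function on $P$.
\end{theorem}

\begin{lemma}\label{l:vertical}
Let $A\subset\R^3$ be a compact set that meets every vertical line in finitely
many points. Let $h\colon A\to\R$ be continuous and strictly increasing along
every vertical line. Then the map $(q,z)\mapsto(q,h(q,z))$ extends from $A$ to
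a compactly supported homeomorphism of~$\R^3$.
\end{lemma}

\begin{proof}
Take a cube $P=[-t,t]^3$ whose interior contains $A$ and its image, and set
$h(q,z):=z$ on $\partial P$. Order the points of each vertical line by height,
leaving points on different lines incomparable.

Given $p<p'$ in $P$, we can add both points to the domain of $h$ and keep $h$
continuous and strictly increasing. Theorem~\ref{t:nachbin} then yields a
continuous order-preserving extension $H\colon P\to[-t,t]$ with
$H(p)<H(p')$. This inequality persists for nearby pairs, so countably many
extensions $H_1,H_2,\ldots$ serve all pairs. The extension
$H^*=\sum_j2^{-j}H_j$ is strictly increasing. Hence
$(q,z)\mapsto(q,H^*(q,z))$ is a continuous bijection of $P$ that fixes
$\partial P$ pointwise.
\end{proof}

\section{The key lemma: heights that seldom change}\label{s:key}

Let $T$ be a triangulation, possibly curved, of a closed disk whose interior
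contains $\pi(S)$. Let $K$ be a triangulation of $S$ such that $\pi$ maps each
simplex of $K$ homeomorphically onto a simplex $\sigma$ of $T$. We call such a
simplex of $K$ a \emph{lift} of $\sigma$. The sizes of $T$ and $K$ will not
matter.

Let $X\subseteq S$ be a subcomplex of $K$ containing $S\cap C$. For a vertex
$v$ of $T$, let $b(v)$ be the maximum, over all simplices $\sigma\ni v$
including $v$ itself, of the number of lifts of $\sigma$ whose vertex above
$v$ lies in $X$. The \emph{cost} of $X$ is
\[
B:=\sum_v\deg_T(v)\,b(v).
\]
The components of $S\setminus X$ are called \emph{patches}.

\begin{lemma}[Key lemma]\label{l:key}
If $\pi$ is injective on every patch, then $S$ has an isotopic triangulation
with $O(B\log n)$ simplices.
\end{lemma}

We first describe the heights. Let $A$ be a linearly ordered set of at most
$n$ elements, which have independent \emph{priorities} distributed uniformly
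in $[0,1]$. We define a strictly increasing map $h_A\colon A\to(0,1)$
recursively. The element of highest priority, the \emph{pivot}, goes to the
midpoint of the interval. The smaller elements are mapped by the same rule
into the lower half, and the larger ones into the upper half. The next
estimate is the usual ancestor count from \cite{SA}.

\begin{lemma}\label{l:treap}
For every $E\subseteq A$, the expected number of $p\in E$ with
$h_E(p)\ne h_A(p)$ is at most $2|A\setminus E|\ln n$.
\end{lemma}

\begin{proof}
Call $p'\ne p$ an ancestor of $p$ if, in the recursion for $A$, it is the
pivot of a set containing $p$. If all ancestors of $p$ belong to $E$, the
recursion for $E$ uses the same pivots on the way to $p$, and
$h_E(p)=h_A(p)$.

An element $p'$ is an ancestor of $p$ exactly if it has the highest priority
in the interval of $A$ with ends $p$ and $p'$. If their ranks differ by $j$,
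this has probability $1/(j+1)$. So each $p'\in A\setminus E$ is an ancestor of
at most $2\sum_{j=1}^{n-1}1/(j+1)\le2\ln n$ elements in expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
Extend $T$ to a triangulation of a large triangle. By F\'ary's theorem
\cite{Fary}, it can be redrawn with straight edges and the same outer
triangle. By the Schoenflies theorem, the redrawing is induced by a compactly
supported homeomorphism of the plane. This extends to a compactly supported
homeomorphism of $\R^3$ that preserves $z$ and acts in the same way on all
horizontal planes meeting $S$. So we may assume that $T$ is straight.

From now on we use just two properties of $S$. Vertical lines meet it in at
most $n$ points, and $\pi$ is a local homeomorphism outside $X$. In
particular, a vertex $p\notin X$ lies in exactly one lift of each simplex
containing $\pi(p)$, and an edge with no vertex in $X$ lies in exactly two
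triangles.

\heading{Assigning the heights.}
Give independent priorities to all patches and to all vertices in $X$. A
vertex outside $X$ inherits the priority of its patch. For a vertex $v$ of
$T$, let $A_v$ be the set of vertices of $K$ above $v$, ordered by height.
Their priorities are independent, since no patch contains two of them. Define
$h:=h_{A_v}$ on $A_v$, and extend $h$ to each simplex of $K$ as an affine
function of $(x,y)$.

Two points of $S$ on a common vertical line lie in the interiors of two
different lifts of one simplex. One of these lifts is above the other
throughout the interior. Hence it is weakly above at all vertices, and
strictly above at one vertex at least. It follows that $h$ is strictly
increasing on vertical lines. By Lemma~\ref{l:vertical}, we may replace $S$ by
the geometric complex with heights $h$, which we again call~$K$.

\heading{Counting.}
Call a simplex of $K$ \emph{plain} if it is horizontal and has no vertex in
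$X$. At most $3B$ simplices have a vertex in $X$.

Consider an edge $uv$ of $T$, and let $E$ be the set of its lifts with no
vertex in $X$. These lifts are disjoint, and each lies in a patch. So $E$ can
be regarded as a subset of both $A_u$ and $A_v$, with the same order and the
same priorities. A vertex in $A_u\setminus E$ either belongs to $X$, or its
lift of $uv$ ends in $X$. Therefore $|A_u\setminus E|\le b(u)+b(v)$, and the
same holds for $A_v$.

An edge of $E$ is horizontal if both $h_{A_u}$ and $h_{A_v}$ agree with $h_E$
on it. By Lemma~\ref{l:treap}, the expected number of other edges in $E$ is at
most $4(b(u)+b(v))\ln n$. The sum over all edges $uv$ is $4B\ln n$, and each
edge counted here lies in two triangles. We can thus fix the priorities so
that only $O(B\log n)$ simplices are not plain.

\heading{Merging.}
Let $K_1$ consist of the simplices that are not plain, together with their
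faces. For $t\in(0,1)$, let $F_t$ be the union of the plain triangles at
height $t$. The sets $F_t$ are disjoint, and together with $K_1$ they cover
$K$.

The intersection $H_t$ of $F_t$ with $K_1$ is a plane straight-line graph. It
contains the boundary of $F_t$, since the second triangle at a boundary edge
is not plain. We triangulate $F_t$ anew, using exactly the vertices of $H_t$
and keeping all edges of $H_t$. The number of new simplices is linear in the
number of vertices of $H_t$. Together with $K_1$, they form a complex with
$O(B\log n)$ simplices and the same underlying set as $K$.
\end{proof}

\section{Leaves, strips, and arcs}\label{s:strips}

Here we show that a sweep in the $x$-direction changes the structure of the
sheets only $O(n^3)$ times.

Let $U$ be an open semialgebraic subset of $\Sigma$. A \emph{leaf} of $U$ is a
component of its intersection with a plane $x=c$. It is the graph of a
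function over an open segment parallel to the $y$-axis. For a point $p$ of
this leaf and $x$ near $c$, let $p(x)$ be the point of $U$ near $p$ with first
coordinate $x$ and the same $y$-coordinate as $p$.

Two different leaves $L\ni p$ and $L'\ni p'$ in the plane $x=c$ are
\emph{linked on the right} if $p(x)$ and $p'(x)$ lie in a common leaf for all
$x>c$ close to $c$. This does not depend on the choice of $p$ and $p'$,
because compact parts of leaves continue to nearby planes. Linking on the left
is defined symmetrically. Linked leaves have disjoint projections, since $\pi$
is injective on the common leaf.

\begin{lemma}\label{l:inj}
The set $U$ has only finitely many linked leaves. If it has none, then every
component of $U$ contains at most one leaf in each plane $x=c$, and so $\pi$
is injective on it.
\end{lemma}

\begin{proof}
By Hardt's theorem, finitely many breakpoints divide the $x$-axis into open
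intervals over which $U$ is a product. Over such an interval, each component
has exactly one leaf for every $x$; we call it a band. Linked leaves can occur
only at breakpoints.

A leaf at a breakpoint is adjacent to exactly one band on either side. Two
leaves adjacent to the same end of a band are linked. So in the absence of
linked leaves, each component of $U$ is a chain of bands and leaves along
which $x$ increases.
\end{proof}

We call a leaf of $\Sigma$ \emph{special} if it is linked to another leaf. The
components that remain of $\Sigma$ when the special leaves are removed are
called \emph{strips}. Lemma~\ref{l:inj} applies to them.

\begin{lemma}\label{l:strips}
There are $O(n^3)$ special leaves and $O(n^3)$ strips. Each strip projects
bijectively onto a set
$\{c_0<x<c_1,\ \varphi(x)<y<\psi(x)\}$, where $\varphi$ and $\psi$ are
continuous semialgebraic functions on $[c_0,c_1]$ with graphs in $\pi(C)$.
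\end{lemma}

\begin{proof}
We first treat the shape of a strip. The functions $\varphi$ and $\psi$
describing its projection are bounded and semialgebraic, so they have
one-sided limits. Their graphs lie in $\pi(C)$, because a leaf can end only at
the contour.

Suppose, say, that $\varphi(c+)\ne\varphi(c)$ for some $c\in(c_0,c_1)$. The
strip is open, so $\varphi(c+)<\varphi(c)$. Choose $y$ between these values
with $(c,y)\notin\pi(C)$. As $x\downarrow c$, the point of the strip above
$(x,y)$ tends to a point of $\Sigma$. Its leaf is linked to the leaf of the
strip at $c$, a contradiction.

For the counting, let $\varepsilon>0$ be a small regular value of $f_z^2$ on
the surface $Z(f)\setminus C$, and let
\[
Y:=Z\bigl(f,\ f_z^2-\varepsilon,\ f_zf_{yz}-f_yf_{zz}\bigr).
\]
In the local coordinates $(x,y)$ on the surface, the last equation says that
the $y$-derivative of $f_z^2$ vanishes. Its $x$-derivative is then nonzero, so
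$x$ is constant along piecewise smooth paths in $Y$. Hence every component of
$Y$ that meets $\Sigma$ lies in a single leaf. By Theorem~\ref{t:milnor}, $Y$
has $O(n^3)$ components.

Mark a point in each special leaf. Consider a class of leaves at $x=c$ that
are mutually linked on the right, and two of its marked points $p,p'$ that are
consecutive in the $y$-direction. Let $g(x)>0$ be the minimum of $f_z^2$ on
the part of the leaf between $p(x)$ and $p'(x)$. Then $g(x)\to0$ as
$x\downarrow c$. Otherwise these curves would have bounded slope $-f_y/f_z$,
and a subsequence would converge to a curve in $\Sigma\cap\{x=c\}$ joining $p$
to $p'$.

So for small $\varepsilon$ we have $g(x)=\varepsilon$ for some $x$ close to
$c$, while $f_z^2>\varepsilon$ at $p(x)$ and $p'(x)$. A point attaining this
minimum belongs to $Y$, and its component lies strictly between $p(x)$ and
$p'(x)$. Different pairs $p,p'$ thus give different components. The same
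argument applies on the left, and hence there are $O(n^3)$ special leaves.

Each special leaf continues on the right into just one strip. Consider a strip
that does not begin in this way. The maximum of $f_z^2$ on its leaf at $x$
tends to $0$ as $x\downarrow c_0$. Indeed, a limit point in $\Sigma$ would lie
on a leaf that continues into the strip without belonging to it, and such a
leaf is special. For small $\varepsilon$ this maximum equals $\varepsilon$ at
some $x$, and so the strip contains a component of $Y$. This bounds the number
of strips.
\end{proof}

Fix $M$ so that $S$ and $V$ lie in the range $|x|<M$. Let
$C':=C\cap\{|x|\le M\}$ and $\Gamma:=\pi(C')$. By an \emph{arc} we mean the
graph in $\R^2$ of a continuous semialgebraic function of $x$ on a compact
interval, which may be a single point.

We need a count of the sheets that end at the contour above a point $q$. Let
$\nu(q)$ be the least integer such that, for some neighborhood $O$ of
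$C\cap\pi^{-1}(q)$, every vertical line meets $S\cap O$ in at most $\nu(q)$
points. By continuity of roots, $\nu(q)\le\mu(q)$.

\begin{lemma}\label{l:arcs}
There is a family $\A$ of $O(n^3)$ arcs, possibly overlapping or repeated,
with union $\Gamma$, such that the number $a(q)$ of arcs through a point $q$
satisfies
\[
a(v)=O(\ord_vR)\quad\text{for }v\in V,\qquad
\nu(q)\le a(q)\quad\text{for }q\notin V.
\]
\end{lemma}

\begin{proof}
We first cover $C'$ by few paths. View it as a finite graph with $x$-monotone
edges. Let $l(p)$ and $r(p)$ be the numbers of edges leaving a vertex $p$ to
the left and to the right. At each vertex we pair left edges with right edges
as far as possible. This covers $C'$ by edge-disjoint $x$-monotone paths,
where isolated points count as paths. Their number is at most
\[
\sum_p\max(r(p)-1,0)+\#\{p:l(p)=0\}
=-\chi(C')+\#\{p:r(p)=0\}+\#\{p:l(p)=0\}.
\]
Here $-\chi(C')$ is at most the first Betti number of $C$, which is $O(n^3)$.

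A vertex with $r(p)=0$ is one of the at most $n^3$ points of $C$ with $x=M$,
or a strict local maximum of $x$ on $C$. Surround these maxima by small
disjoint closed balls. Let $F:=f^2+f_z^2$, and let $\varepsilon>0$ be a small
regular value of $F$. On the boundary of the ball around $p$, the set
$\{F\le\varepsilon\}$ satisfies $x<x(p)$. So the maximum of $x$ over the part
of this set in the ball is attained inside the ball, at a point of
$Z(F-\varepsilon,F_y,F_z)$. The function $x$ is constant on each component of
this algebraic set, and hence the component of that point stays in the ball.
By Theorem~\ref{t:milnor} there are $O(n^3)$ balls. Vertices with $l(p)=0$ are
counted in the same way.

Let $\A$ consist of the projections of these paths and of the graphs of
$\varphi$ and $\psi$ for all strips.

Let $v\in V$. An arc through $v$ is one of at most $\mu(v)$ single points, or
it contains a half-branch of some $Z(R_i)$ at $v$. There are at most
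$2\ord_vR_i$ such half-branches. Let $q$ be a generic point on one of them.
At most $\mu(q)$ paths pass above $q$. At most $\mu(q)$ leaves end above $q$
from the north, and at most $\mu(q)$ from the south. So
$a(q)\le3\mu(q)\le6m_i$ by Lemma~\ref{l:disc}. Summing over the half-branches
gives $a(v)=O(\ord_vR)$.

Now let $q\notin V$. We may assume that $q\in\Gamma$ and $|x(q)|<M$, since
otherwise $\nu(q)=0$. The component $e$ of $Z(R)\setminus V$ through $q$
divides a small neighborhood of $q$ into a northern and a southern half. Above
$e$, the points counted by $\nu(q)$ continue distinct contour points above
$q$, and these lie on distinct paths.

Above the northern half, $S$ consists of disjoint sheets, each of which
extends continuously to $e$. By Lemma~\ref{l:disc}(i), a sheet that tends to
the contour at $q$ does so along $e$ near $q$. Just to the right of $q$, such
sheets lie in distinct strips, and the southern boundary arcs of these strips
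contain $q$. The southern half is symmetric, and so $\nu(q)\le a(q)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

By the key lemma, it suffices to construct $T$, $K$, and $X$ so that $\pi$ is
injective on the patches and $B=O(n^4)$.

\heading{The first level: walls.}
Let $Q=[-M,M]\times[-M',M']$, where $|y|<M'$ on $\Gamma\cup\pi(S)$. Choose
each arc of $\A$ independently with probability $1/n$. From each endpoint of
a chosen arc we draw two \emph{extensions}, one due north and one due south.
Each stops at the next point that lies on a chosen arc, or at $|y|=M'$. Let
$W$ be the union of the chosen arcs, the extensions, and $\partial Q$. A
\emph{gap} is a component of the intersection of $Q\setminus W$ with a line
$x=c$.

The walls have the following property.
\begin{enumerate}
\item[($*$)] Let $(c,y),(c,y')\in Q\setminus W$. If the segment from $(x,y)$
to $(x,y')$ avoids $W$ for all $x>c$ close to $c$, or for all $x<c$ close to
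$c$, then the two points lie in the same gap.
\end{enumerate}
Otherwise, consider the first point of $W$ on the way from $(c,y)$ to
$(c,y')$. It lies on a chosen arc, because extensions end on chosen arcs or on
$\partial Q$. By the hypothesis, it is an endpoint of that arc. Its extension
toward $(c,y)$ then contains earlier points of $W$, a contradiction.

\heading{The second level: cuts.}
Let $L$ be a special leaf, and let $q\notin W$ be an endpoint of $\pi(L)$. The
corresponding \emph{cut} is the closure of the part of $L$ above the gap
containing $q$. There are $O(n^3)$ cuts. Let $X$ be the union of $S\cap C$,
$S\cap\pi^{-1}(W)$, and all cuts.

We claim that $S\setminus X$ has no linked leaves. Each of its leaves is the
entire part of a leaf of $\Sigma$ above one gap. Suppose that two of them are
linked. By ($*$), they lie above the same gap $J$. So they come from different
leaves $L$ and $L'$ of $\Sigma$, which are linked as well. The segments
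$\pi(L)$ and $\pi(L')$ are disjoint and both meet $J$, so $J$ contains an
endpoint of $\pi(L)$. But then the part of $L$ above $J$ belongs to a cut, a
contradiction. By Lemma~\ref{l:inj}, $\pi$ is injective on every patch.

\heading{The triangulations.}
Let $G$ be the plane graph formed by $\Gamma$, $W$, and the projections of the
cuts. Its vertices are the points of $V\cap\Gamma$, the corners of $Q$, the
endpoints of all arcs and extensions, and all points where an extension or a
projected cut meets $\Gamma$. These include the endpoints of the projected
cuts.

We triangulate a disk containing $Q$ in its interior so that $G$ becomes a
subcomplex. To do so, we surround the vertices of $G$ by small disks and its
edges by thin bands. We triangulate each small disk as a cone from its center,
each band with $O(1)$ triangles, and the rest arbitrarily. Call the result
$T_0$, and let $T$ be its barycentric subdivision. Each vertex $u$ of $G$ has
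degree $O(1+\deg_Gu)$ in $T$. Each edge of $G$ contains $O(1)$ further
vertices of $T$, all of bounded degree.

Above an open simplex of $T_0$, the set $S$ is a disjoint union of graphs of
continuous functions. For edges in $\Gamma$ this is Lemma~\ref{l:disc}(i), and
for simplices disjoint from $\Gamma$ it is the covering property. Each of
these functions extends continuously to the closed simplex. Indeed, its limit
values at a boundary point form a connected set of roots of $f$, which is a
single root. Over each open face, the extension is again one of the functions
describing $S$.

Restricting these graphs to the simplices of $T$ gives the lifts. Two lifts of
a simplex $\sigma$ of $T$ differ above one of its vertices, namely the
barycenter of the open simplex of $T_0$ containing the interior of $\sigma$.
Thus the lifts form a triangulation $K$ of $S$, and $X$ is a subcomplex.

\heading{The cost.}
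Let $\kappa(q)$ be the number of cuts whose projection contains $q$, and put
\[
\beta(q):=\min\Bigl(n,\ \ n\,[q\in W]+\kappa(q)+a(q)+\mu(q)\,[q\in V]\Bigr),
\]
where the brackets denote indicators. Then $b(v)\le\beta(v)$ for every vertex
$v$ of $T$. Indeed, a simplex containing $v$ has at most $n$ lifts. If
$v\notin W$, at most $\nu(v)$ of them have their vertex above $v$ on the
contour, and at most $\kappa(v)$ others have it on a cut. We bound $\nu(v)$ by
$\mu(v)$ for $v\in V$, and by $a(v)$ otherwise.

The function $\beta$ vanishes outside $G$. Inside an edge of $G$ it is at most
its value at either endpoint. Hence
\[
B=O\Bigl(\sum_{u}(1+\deg_Gu)\,\beta(u)\Bigr),
\]
where $u$ runs over the vertices of $G$. For the degrees we have
\[
\deg_Gu\le4\quad(u\notin V),\qquad
\deg_Gu\le2\ord_u\bar R+2\quad(u\in V),\qquad
\deg_Gu\le2a(u)+2\quad(u\in\Gamma).
\]
We split the sum into three parts and show that each has expectation $O(n^4)$.

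\smallskip
(a) Consider the vertices outside $V$ that are corners of $Q$ or endpoints of
arcs, extensions, or projected cuts. There are $O(n^3)$ of them, and each
contributes $O(n)$. They include all vertices outside $V$ that lie on a chosen
arc or on $\partial Q$.

\smallskip
(b) A vertex $u\in V$ lies on a chosen arc with probability at most $a(u)/n$.
In that event we bound $\beta(u)$ by $n$. Otherwise, we count here only the
terms $a(u)+\mu(u)$ of $\beta(u)$. By Lemmas~\ref{l:disc} and~\ref{l:arcs},
the expected total is
\[
O\Bigl(\sum_{u\in V}\ord_u\bar R\cdot\ord_uR\Bigr)=O(n^4).
\]

\smallskip
(c) All remaining terms belong to vertices of $\Gamma$ that lie on an
extension or a projected cut, but on no chosen arc. Define the \emph{weight}
of an extension or projected cut as the sum of $a(u)$ over its points
$u\in\Gamma$ that lie on no chosen arc. Since $1+\deg_Gu\le5a(u)$, the terms
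$n\,[u\in W]$ contribute $O(n)$ times the total weight of the extensions.
Likewise, the terms $\kappa(u)$ contribute $O(1)$ times the total weight of
the projected cuts. The terms $a(u)$ with $u\notin V$ contribute $O(1)$ times
the sum of both totals.

Each potential extension or projected cut runs along a ray that does not
depend on the random choice. Let $u_1,u_2,\ldots$ be the successive points of
$\Gamma$ on this ray, where we omit the starting point in the case of an
extension. No arc contains two of these points. The point $u_j$ adds to the
weight only if no arc through $u_1,\ldots,u_j$ is chosen. So the expected
weight is at most
\[
\sum_ja(u_j)\Bigl(1-\frac1n\Bigr)^{a(u_1)+\cdots+a(u_j)}
\le\sum_{t\ge1}\Bigl(1-\frac1n\Bigr)^t\le n .
\]
The projected cuts thus have expected total weight $O(n^4)$. An extension is
drawn only if its own arc is chosen. This has probability $1/n$ and is
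independent of the choice of the arcs through the $u_j$. The extensions
therefore have expected total weight $O(n^3)$, and part (c) has expectation
$O(n^4)$.

\smallskip
Consequently $B=O(n^4)$ for some choice of the arcs. Lemma~\ref{l:key} now
gives Theorem~\ref{t:main}.\qed

\section{Remark: On the remaining gap}\label{s:rem}

Our homeomorphism takes points of $S$ on a common vertical line to points on a
common vertical line. It therefore preserves every crossing in the projection
of the contour, and the construction spends a vertex on each. There can be of
order $n^4$ such crossings.

For example, let $g(t)=(t-1)(t-2)\cdots(t-k)$ and
\[
f=\bigl(g(x)^2+g(z)^2\bigr)\bigl(g(y)^2+g(z-\tfrac12)^2\bigr).
\]
This polynomial has degree $4k$, and its zero set consists of two families of
$k^2$ parallel lines. A generic projection has $k^4$ crossings, although
inside a box the set is already a complex with $O(k^2)$ simplices. To get
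below the exponent $4$ along these lines, one would have to recognize and
discard crossings that are topologically unnecessary. We do not know whether
$n^{3+o(1)}$ simplices always suffice.

\begin{thebibliography}{AMT09}

\bibitem[AMT09]{AMT}
L.~Alberti, B.~Mourrain, and J.-P. T\'ecourt.
Isotopic triangulation of a real algebraic surface.
\emph{J. Symbolic Comput.}, 44:1291--1310, 2009.

\bibitem[BKS10]{BKS}
E.~Berberich, M.~Kerber, and M.~Sagraloff.
An efficient algorithm for the stratification and triangulation of an
algebraic surface.
\emph{Comput. Geom.}, 43:257--278, 2010.

\bibitem[BPR06]{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}.
Second edition, Springer, 2006.

\bibitem[CS89]{CS}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry,~II.
\emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem[F\'ar48]{Fary}
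I.~F\'ary.
On straight line representation of planar graphs.
\emph{Acta Sci. Math. (Szeged)}, 11:229--233, 1948.

\bibitem[KS11]{KS}
M.~Kerber and M.~Sagraloff.
A note on the complexity of real algebraic hypersurfaces.
\emph{Graphs Combin.}, 27:419--430, 2011.

\bibitem[Mil64]{Mil}
J.~Milnor.
On the Betti numbers of real varieties.
\emph{Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem[Mul90]{Mul}
K.~Mulmuley.
A fast planar partition algorithm,~I.
\emph{J. Symbolic Comput.}, 10:253--280, 1990.

\bibitem[Nac65]{Nac}
L.~Nachbin.
\emph{Topology and Order}.
Van Nostrand, 1965.

\bibitem[SA96]{SA}
R.~Seidel and C.~R. Aragon.
Randomized search trees.
\emph{Algorithmica}, 16:464--497, 1996.

\end{thebibliography}
\end{document}
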